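# Travelling waves of the mass-critical fractional NLS: uniqueness at every mass for s near 2, and exponentially small tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumkin and Raphaël proved that, on the line, the energy-minimizing travelling wave of the mass-critical fractional NLS of order $1<s<2$ is unique when its mass is small. For $s$ in an interval $(s_d,2)$ we remove the smallness assumption, in every dimension $d$. For all $1<s<2$ and all $d$ we prove uniqueness near both ends of the mass interval. On the line we also describe the small-mass wave up to an exponentially small error, which corrects the known tail expansion.

## 1. Introduction

Let $d\ge1$, $1<s<2$, $D=-i\nabla$, $x=(x_1,x')$ and $e=(1,0,\dots,0)$. Consider
$$i\partial_t\psi-|D|^s\psi+|\psi|^{2s/d}\psi=0,\qquad x\in\mathbb R^d .$$
The profile of a travelling wave $\psi=e^{i\gamma t}u(x-vte)$, $v>0$, solves
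$$(|D|^s-vD_1+\gamma)u=|u|^{2s/d}u. \tag{1}$$
With $q_s=2+2s/d$, this is the Euler–Lagrange equation of
$$I(N)=\inf\{E_v(u):u\in H^{s/2},\ \|u\|_2^2=N\},\qquad E_v(u)=\int(|\xi|^s-v\xi_1)|\hat u|^2-\frac2{q_s}\int|u|^{q_s}. \tag{2}$$
For $1<s\le2$, let $Q_s$ be the positive radial ground state of (1) with $v=0$, $\gamma=1$, and let $N_s=\|Q_s\|_2^2$.

### Previous results

For $d=1$, Naumkin and Raphaël [NR] proved that (2) has a minimizer for $0<N<N_s$. They showed that rescaled minimizers converge to an NLS soliton as $N\to0$, and that the minimizer is unique up to symmetries **for sufficiently small $N$**. They also stated a tail expansion whose algebraic term has amplitude $N^{s(2+s)/(2-s)}$.

Waves of prescribed frequency were constructed in [HS], and in all dimensions in [H, BLSS]. Their symmetry is proved in [BLSS] for nonlinearities $|u|^{2m}u$ with integer $m$, which never includes (1). Durán and Reguera [DR] proved on the line that $|x|^{1+s}u(x)$ has a limit at infinity. Uniqueness and nondegeneracy at $v=0$ are due to Frank, Lenzmann and Silvestre [FL, FLS]. Their method uses positivity, which is lost when $v\neq0$. I know of no uniqueness result for (2) beyond small mass.

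### New results

We say that **(U) holds at mass $N$** if the following three statements are true.

- The minimizers of (2) form a single orbit $\{e^{i\theta}u(\cdot-y)\}$.
- One can choose $u$ radial in $x'$, with $u(-x)=\overline{u(x)}$.
- $u$ is nondegenerate: the kernel in $H^{s/2}$ of the linearization of (1) is $\operatorname{span}_{\mathbb R}\{iu,\partial_1u,\dots,\partial_du\}$.

Put
$$k=(v/s)^{1/(s-1)},\qquad \gamma_*=\gamma_*(v)=(s-1)k^s=-\min_\xi(|\xi|^s-v\xi_1).$$

**Theorem 1 (every mass).** For each $d\ge1$ there is $s_d<2$ such that, for $s_d<s<2$ and $v>0$, (U) holds at every $N\in(0,N_s)$. The frequency $\gamma$ of the minimizer is an increasing homeomorphism from $(0,N_s)$ onto $(\gamma_*,\infty)$.

Let $A_0(\xi)=1+\frac s2\big((s-1)\xi_1^2+|\xi'|^2\big)$, and let $R_s\in H^1$ be the positive even solution of $A_0(D)R=R^{1+2s/d}$.

**Theorem 2 (every $s$).** Let $d\ge1$, $1<s<2$ and $v>0$. Minimizers exist for $0<N<N_s$, and $I(N)=-\infty$ for $N\ge N_s$. There is $\delta=\delta(d,s)>0$ such that (U) holds for $N\in(0,\delta)\cup(N_s-\delta,N_s)$. Up to phase and translation, the minimizer $u$ behaves as follows.

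(a) As $N\to0$, the number $\lambda=k^{-s/2}(\gamma-\gamma_*)^{1/2}$ tends to $0$, and $u(x)=k^{d/2}\lambda^{d/s}e^{ikx_1}u_\lambda(k\lambda x)$ with
$$\|u_\lambda-R_s\|_{H^{s/2}}=O(\lambda),\qquad N=\lambda^{d(2-s)/s}\big(\|R_s\|_2^2+O(\lambda)\big).$$

(b) As $N\uparrow N_s$, the number $w=v\gamma^{-(s-1)/s}$ tends to $0$, and
$$\|\gamma^{-d/(2s)}u(\gamma^{-1/s}\,\cdot)-Q_s\|_{H^{s/2}}=O(w),\qquad N_s-N\sim\frac{2-s}{s}\,\mu w^2 .$$
Here $\mu=(\partial_1Q_s,L_-^{-1}\partial_1Q_s)>0$ and $L_-=|D|^s+1-Q_s^{2s/d}$.

**Theorem 3 (tails).** Let $d=1$ and $1<s<2$. There are $c,C>0$ such that, for small $\lambda$ and all $x\in\mathbb R$,
$$\big|u_\lambda(x)-e^{i\nu x}\operatorname{sech}^{1/s}(bx)\,h(\tanh bx)\big|\le Ce^{-c/\lambda}\langle x\rangle^{-1-s}.$$
Here $\nu=O(\lambda)$ and $b=\sqrt{2s/(s-1)}+O(\lambda)$ are real, and $h$ is a polynomial, depending on $\lambda$, with $h=(s+1)^{1/(2s)}+O(\lambda)$ on $[-1,1]$.

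The algebraic tail therefore has amplitude at most $C\exp(-cN^{-s/(2-s)})$. This contradicts the algebraic term in Theorem 1.4 of [NR] (arXiv version). The coefficient $\mathcal C_2$ there contains a rapidly oscillating factor $e^{-ix/\kappa}$, but it is taken out of a convolution as if it were constant. We use no result of [NR] below.

Wherever (U) holds, the individual wave is orbitally stable (Corollary 10). The constant $s_d$ is not explicit, and uniqueness at intermediate masses for $s\le s_d$ is not proved here.

### Method

Uniqueness at fixed frequency comes from compactness and nondegeneracy, as in [Le, FV]. This alone cannot give Theorem 1, because at $s=2$ all ground states have the same mass. We must show that the mass is strictly monotone along the whole noncompact branch, although its derivative is $O(2-s)$ and degenerates at both ends. This is done in Sections 3 and 5. The passage from fixed frequency to fixed mass adapts the action–energy duality of [DST]. Theorem 3 uses a Galerkin form of the classical idea of optimal truncation [Bo].

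## 2. Ground states of perturbed symbols

We regard $L^2$ as a real Hilbert space, with $(f,h)=\operatorname{Re}\int f\bar h$ and norm $\|\cdot\|$. The Fourier transform is unitary, and we write $au$ for $a(D)u$. Throughout, $\varepsilon=2-s$.

For a positive symbol $a$ and $q>2$, put $g(z)=|z|^{q-2}z$, $r=q/(q-2)$ and
$$m(a,q)=\inf_{u\ne0}\frac{\|a^{1/2}u\|^2}{\|u\|_q^2},\qquad S(a)=\frac{m(a,q)^r}{r}.$$
A *ground state* is a minimizer of this quotient normalized by $\|a^{1/2}u\|^2=\|u\|_q^q$. Both quantities then equal $rS(a)$, and $au=g(u)$. From now on, "minimizer" refers to (2).

If $\tilde a(\xi)=c\,a(\eta+\lambda\xi)$, then ground states correspond through
$$u(x)=c^{-1/(q-2)}e^{i\eta\cdot x}\tilde u(\lambda x),\qquad S(\tilde a)=c^r\lambda^dS(a). \tag{3}$$
For $\eta$ parallel to $e$, this preserves nondegeneracy and the symmetries in (U).

Let $a_{v,\gamma}=|\xi|^s-v\xi_1+\gamma$ and $q=q_s$, so that $r=1+d/s$. By (3) with $c=\lambda^{-s}$ and $\eta=0$, the ground states of $a_{v,\gamma}$ depend, up to a mass-preserving dilation, only on
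$$\tau=\gamma/\gamma_*(v)\in(1,\infty).$$

Let $u$ be such a ground state, with mass $N$ and momentum $P=\int\xi_1|\hat u|^2$. The quotient is stationary under $u\mapsto t^{d/2}u(t\,\cdot)$, which gives $s\||D|^{s/2}u\|^2-vP=dS$. We also have $\||D|^{s/2}u\|^2-vP+\gamma N=rS$. These two relations give the first identity below. Stationarity under $u\mapsto e^{itx_1}u$ gives the second:
$$S=\gamma N-\frac{s-1}{s}\,vP,\qquad \int s|\xi|^{s-2}\xi_1|\hat u|^2=vN. \tag{4}$$
Both also hold for $v=0$.

**Published input.** Call $(a_0,q_s)$ a *model* if $1<s\le2$ and $a_0$ is either $1+|\xi|^s$ or $A_0$. For a model the following facts are known.

- The ground states are $e^{i\theta}R(\cdot-y)$, where $R=Q_s$ or $R=R_s$ respectively. The function $R$ is positive, even, radial in $x'$, bounded and decaying, and $a_0^{1/2}R\in H^1$. Moreover $R_s\in H^3$.
- The kernel of $L_+=a_0-(q_s-1)R^{q_s-2}$ is spanned by the $\partial_jR$.
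- $L_-=a_0-R^{q_s-2}$ is nonnegative, and its kernel is spanned by $R$.

See [FL, FLS] for the fractional symbol. For the quadratic symbols, make a linear change of variables and see [K, W, CGNT].

Fix $c_0>0$, $2<q_-\le q_+$ and $\sigma>d(1-2/q_+)$. Let $\mathcal A$ be the set of pairs $(a,q)$ with $a$ continuous, $a\ge c_0\langle\xi\rangle^\sigma$ and $q\in[q_-,q_+]$. Convergence in $\mathcal A$ means locally uniform convergence of $a$ together with convergence of $q$. Since $d(1-2/q_s)=ds/(d+s)<s$, all pairs $(a,q_s)$ with $a\ge c_0\langle\xi\rangle^s$ and $s$ near a given $s_*\in(1,2]$ lie in one such class.

**Lemma 4.** The function $m$ is positive and continuous on $\mathcal A$. Suppose $(a_j,q_j)\to(a,q)$ and
$$\|a_j^{1/2}u_j\|^2=\|u_j\|_{q_j}^{q_j}\to m(a,q)^r .$$
Then, after translations and extraction, $a_j^{1/2}u_j\to a^{1/2}u$ in $L^2$, where $u$ is a ground state of $(a,q)$. In particular, ground states exist.

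*Proof.* Fix $\sigma'$ with $d(1/2-1/q_+)<\sigma'<\sigma/2$. Then $H^{\sigma'}\subset L^2\cap L^p$ for some $p>q_+$. The operators $T_j=a_j^{-1/2}$ converge to $T=a^{-1/2}$ in $\mathcal B(L^2,H^{\sigma'})$. Also $\|w\|_q^q$ is Lipschitz in $q\in[q_-,q_+]$, uniformly on bounded sets of $H^{\sigma'}$. Hence $m=\|T\|_{L^2\to L^q}^{-2}$ is continuous. Moreover $f_j=a_j^{1/2}u_j$ satisfies $\|f_j\|^2\to m^r$ and $\|Tf_j\|_q^q\to m^r$.

By Lions' vanishing lemma we may assume, after translations and extraction, that $f_j\rightharpoonup f\ne0$ and $Tf_j\to Tf$ a.e. Put $t=\|f\|^2/m^r\in(0,1]$. The Brezis–Lieb lemma gives $1\le t^{q/2}+(1-t)^{q/2}$. So $t=1$, $f_j\to f$, and $Tf$ is a ground state. ∎

**Lemma 5.** Let $(a_0,q_0)\in\mathcal A$ be a model and $f_0=a_0^{1/2}R$. Let $\Pi$ be the orthogonal projection onto $Z=\operatorname{span}_{\mathbb R}\{if_0,\partial_1f_0,\dots,\partial_df_0\}$. There are $\rho,C>0$ and a neighbourhood $\mathcal U$ of the model such that the following holds for $(a,q)\in\mathcal U$.

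(i) The ground states form one orbit and are nondegenerate. Exactly one of them, $u_a$, satisfies $\Pi a^{1/2}u_a=0$ and $\|a^{1/2}u_a-f_0\|<\rho$. We have $a^{1/2}u_a\to f_0$ as $(a,q)\to(a_0,q_0)$. Moreover $u_a(-x)=\overline{u_a(x)}$, and $u_a$ is radial in $x'$ if $a$ is radial in $\xi'$.

(ii) If $\|a^{1/2}U-f_0\|\le2\rho$, then
$$\|a^{1/2}(U-u_a)\|\le C\big(\|a^{-1/2}(aU-g(U))\|+\|\Pi a^{1/2}U\|\big).$$

(iii) If also $(b,q)\in\mathcal U$, then $\|a^{1/2}(u_a-u_b)\|\le C\|a^{-1/2}(a-b)u_b\|$.

(iv) Let $(a_t,q)\in\mathcal U$, with $a_t(\xi)$ of class $C^1$ in $t$. Assume $a_t\asymp\langle\xi\rangle^s$ and $|\partial_ta_t|\lesssim\langle\xi\rangle^s$, locally uniformly in $t$. Then $\frac{d}{dt}S(a_t)=\int\partial_ta_t\,|\hat u_{a_t}|^2$.

*Proof.* With $T=a^{-1/2}$, define the $C^1$ map $\Psi(f)=f-Tg(Tf)$ on $L^2$.

Its derivative is continuous in operator norm, jointly in $(a,q,f)$. To see this, let $w_j\to w$ in $H^{\sigma'}$ and $q_j\to q$. A subsequence converges a.e. and is dominated by some $w^*\in L^2\cap L^{q_+}$. By dominated convergence, $g_{q_j}'(w_j)\to g_q'(w)$ in $L^{q_-/(q_--2)}(\{w^*\le1\})$ and in $L^{q_+/(q_+-2)}(\{w^*>1\})$. Hölder's inequality and the continuity of $a\mapsto T$ give the claim.

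At the model, $H=\Psi'(f_0)=T(L_+\oplus L_-)T$ is the identity minus a compact operator, and $\ker H=Z$. Thus $\|h\|\le C_1(\|Hh\|+\|\Pi h\|)$. Choose $\rho<\|f_0\|$ and $\mathcal U$ so that $\|\Psi'(f)-H\|\le1/(2C_1)$ for $\|f-f_0\|\le2\rho$. On this ball,
$$\|f-\tilde f\|\le2C_1\big(\|\Psi(f)-\Psi(\tilde f)\|+\|\Pi(f-\tilde f)\|\big), \tag{5}$$
and $\Pi$ is injective on $\ker\Psi'(f)$.

(i) By Lemma 4, for every ground state $u$ the distance from $f_0$ to the orbit of $a^{1/2}u$ tends to $0$, uniformly in $u$, as $(a,q)\to(a_0,q_0)$. Shrink $\mathcal U$ so that it is less than $\rho$. The distance is attained, since far translates tend weakly to $0$. A closest point is orthogonal to $Z$ by the first-order conditions.

By (5), $\Psi$ has at most one zero in the ball that is orthogonal to $Z$. This proves uniqueness. It also proves the symmetries, because they preserve $f_0$, $Z$ and the set of ground states.

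Let $f=a^{1/2}u_a$. We know that $\dim\ker\Psi'(f)\le d+1$. Since $\Pi$ has finite rank, $\|\Pi h\|\le(4C_1)^{-1}\|h\|+C\|h\|_{H^{-1}}$. So (5) gives, for small $y$,
$$\|f(\cdot+y)-f\|\le C\|f(\cdot+y)-f\|_{H^{-1}}\le C|y| .$$
Hence $f\in H^1$. Differentiating $\Psi(e^{i\theta}f(\cdot+y))=0$ shows that $if,\partial_1f,\dots,\partial_df$ lie in the kernel. They are linearly independent, as one sees on the Fourier side. This proves nondegeneracy.

(ii) This is (5).

(iii) Let $\eta=\|a^{-1/2}(a-b)u_b\|$. Since $|\sqrt a-\sqrt b|\le|a-b|/\sqrt a$, we have $\|a^{1/2}u_b-b^{1/2}u_b\|\le\eta$. If $\eta\le\rho$, apply (ii) to $U=u_b$. Otherwise the left side of (iii) is at most $2\rho+\eta\le3\eta$.

(iv) The difference $m(a_{t'},q)-m(a_t,q)$ lies between the values of $\|u\|_q^{-2}\int(a_{t'}-a_t)|\hat u|^2$ at $u=u_{a_{t'}}$ and at $u=u_{a_t}$. By (iii), $u_{a_t}$ is continuous in $H^{s/2}$. Divide by $t'-t$, let $t'\to t$, and use $\|u_{a_t}\|_q^2=m^{r-1}$. ∎

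From now on $q=q_s$.

## 3. Frequencies near $\gamma_*$, uniformly up to $s=2$

Normalize $v=s$, so that $k=1$, $\gamma=s-1+\lambda^2$ and $\tau=1+\lambda^2/(s-1)$. Put
$$n(\zeta)=|e+\zeta|^s-1-s\zeta_1,\qquad A_\lambda(\xi)=\lambda^{-2}a_{v,\gamma}(e+\lambda\xi)=1+\lambda^{-2}n(\lambda\xi).$$
By (3), a ground state $u_\lambda$ of $A_\lambda$ corresponds to the ground state $\lambda^{d/s}e^{ix_1}u_\lambda(\lambda x)$ of $a_{v,\gamma}$. The latter has
$$N=\lambda^{d\varepsilon/s}\|u_\lambda\|^2,\qquad S(a_{v,\gamma})=\lambda^{2+d\varepsilon/s}S(A_\lambda). \tag{6}$$
The exponent $d\varepsilon/s$ vanishes at $s=2$, so the factor $\varepsilon$ in the next lemma is essential.

**Lemma 6.** For $0<\lambda\le1$, uniformly for $s$ in compact subsets of $(1,2]$,
$$c\langle\xi\rangle^s\le A_\lambda\le\langle\xi\rangle^2,\qquad |\lambda\partial_\lambda A_\lambda|\le C\varepsilon\min(1,\lambda|\xi|)A_\lambda,\qquad |A_\lambda-A_0|\le C\lambda\langle\xi\rangle^3 .$$

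*Proof.* Let $\phi(t)=n(t\zeta)$ and $y=e+t\zeta$, for $0\le t\le1$. The function $\phi'$ is absolutely continuous, $\phi(0)=\phi'(0)=0$, and
$$\phi''(t)=s|\zeta|^2|y|^{-\varepsilon}\Big(1-\varepsilon\frac{(y\cdot\zeta)^2}{|y|^2|\zeta|^2}\Big).$$
Hence $n(\zeta)\ge\frac{s(s-1)}2|\zeta|^2(1+|\zeta|)^{-\varepsilon}$. Concavity of $t^{s/2}$ gives $n(\zeta)\le|\zeta|^2$. This proves the first assertion.

For any constant $c_\zeta$,
$$\zeta\cdot\nabla n-2n=\int_0^1(2t-1)\big(\phi''(t)-c_\zeta\big)\,dt .$$
If $|\zeta|\le\frac12$, take $c_\zeta=\phi''(0)$. Then $|\phi''-c_\zeta|\le C\varepsilon|\zeta|^3$.

If $|\zeta|\ge\frac12$, take $c_\zeta=s|\zeta|^s$ and put $z=|y|/|\zeta|$. Then $\big|t-|\zeta|^{-1}\big|\le z\le3$, and
$$|\phi''-c_\zeta|\le C\varepsilon|\zeta|^s(1+|\log z|)(1+z^{-\varepsilon}).$$
The integral of this in $t$ is at most $C\varepsilon|\zeta|^s$, because $\varepsilon$ stays away from $1$.

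In both cases $|\zeta\cdot\nabla n-2n|\le C\varepsilon\min(1,|\zeta|)\,n(\zeta)$, which gives the second assertion. The third follows by integration in $\lambda$, since $A_\lambda\to A_0$ pointwise. ∎

**Proposition 7.** Let $s_*\in(1,2]$. There is $\lambda_0>0$ such that, for $s<2$ with $|s-s_*|\le\lambda_0$ and for $0<\lambda\le\lambda_0$, Lemma 5 applies to $(A_\lambda,q_s)$, and the mass $N$ in (6) is continuous and strictly increasing in $\lambda$. For $s=s_*<2$, the ground state $u_\lambda=u_{A_\lambda}$ satisfies $\|u_\lambda-R_s\|_{H^{s/2}}\le C\lambda$.

*Proof.* By Lemma 6, $(A_\lambda,q_s)$ tends to the quadratic model at $s_*$ as $(s,\lambda)\to(s_*,0)$. So Lemma 5 applies. For $\lambda'/\lambda\in[\frac12,2]$, Lemma 5(iii) and Lemma 6 give
$$\|u_{\lambda'}-u_\lambda\|\le C\varepsilon\,|\log(\lambda'/\lambda)|\;\big\|\min(1,\lambda|D|)A_\lambda^{1/2}u_\lambda\big\| .$$
The last norm tends to $0$ as $(s,\lambda)\to(s_*,0)$, because $A_\lambda^{1/2}u_\lambda\to f_0$ in $L^2$. Also $\|u_\lambda\|$ has a positive limit. Therefore $N$ is locally Lipschitz in $\lambda$, and almost everywhere
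$$\lambda\partial_\lambda\log N=\varepsilon\big(d/s+o(1)\big)>0 .$$
The last assertion is Lemma 5(iii) with $a=A_\lambda$ and $b=A_0$, since $R_s\in H^3$. ∎

## 4. Large frequencies

Fix $s\in(1,2)$ and normalize $\gamma=1$. The velocity becomes $w=v\gamma^{-(s-1)/s}$, and $S(a_{v,\gamma})=\gamma S(a_{w,1})$.

**Proposition 8.** For small $|w|$, Lemma 5 applies to $(a_{w,1},q_s)$. The ground state is a $C^1$ curve in $H^{s/2}$ through $Q_s$. Its action and its mass $N(w)$ satisfy
$$S(a_{w,1})=N_s-\mu w^2+o(w^2),\qquad N'(w)=-\frac{2\varepsilon\mu}{s}\,w+o(w).$$

*Proof.* The pair tends to the model $(1+|\xi|^s,q_s)$ as $w\to0$. The operator $a_{w,1}^{-1/2}$ is smooth in $w$ with values in $\mathcal B(L^2,H^{s/2})$. The implicit function theorem, applied to $(1-\Pi)\Psi(f)=0$ on $Z^\perp$, shows that the ground state of Lemma 5 is $C^1$ in $w$.

Let $\dot u$ be its derivative at $w=0$. Differentiating (1) gives $L_-\operatorname{Im}\dot u=-\partial_1Q_s$. Hence the momentum satisfies $P(0)=0$ and $P'(0)=2(D_1Q_s,\dot u)=2\mu$. Here $\mu>0$, since $L_-$ is positive definite on $Q_s^\perp$.

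Lemma 5(iv) gives $S'=-P$, and (4) gives $N=S+\frac{s-1}swP$. Thus $S(a_{0,1})=N_s$ and $sN'=-P+(s-1)wP'$. Both expansions follow. ∎

## 5. The remaining frequencies, for $s$ near 2

We now use the Galilean normalization $v=2\kappa$, $\gamma=1+\kappa^2$. With $G(y)=|y|^s-|y|^2$, put
$$B_\kappa(\xi)=a_{2\kappa,1+\kappa^2}(\xi+\kappa e)=1+|\xi|^2+G(\xi+\kappa e).$$
This frequency shift does not change the mass or the action.

**Proposition 9.** Fix $\kappa_0>0$. If $\varepsilon>0$ is small enough, Lemma 5 applies to $(B_\kappa,q_s)$ for all $\kappa\in[0,\kappa_0]$. The mass $N(\kappa)$ of the ground state $\varphi_\kappa$ is continuous and strictly decreasing on $[0,\kappa_0]$.

*Proof.* Constants may depend on $\kappa_0$. The symbol $o(\cdot)$ refers to $\varepsilon\to0$ and is uniform in $\kappa$.

*Step 1: the profile varies at speed $O(\varepsilon)$.* We have
$$\partial_1G=(s|y|^{-\varepsilon}-2)y_1,\qquad \partial_1^2G=s|y|^{-\varepsilon}-2-s\varepsilon|y|^{-\varepsilon}\frac{y_1^2}{|y|^2}.$$
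So for $\varepsilon\le1/8$,
$$|\partial_1G|\le C\varepsilon\langle y\rangle^{5/4},\qquad|\partial_1^2G|\le C\varepsilon\big(|y|^{-1/4}+|y|^{1/4}\big). \tag{7}$$
Since $B_0=1+|\xi|^s$, it follows that $B_\kappa\asymp\langle\xi\rangle^s$ uniformly for small $\varepsilon$. It also follows that $(B_\kappa,q_s)$ tends to the model $(1+|\xi|^2,q_2)$, uniformly in $\kappa$. Lemma 5 gives
$$\|\varphi_\kappa\|_{H^{s/2}}\le C,\qquad\|\varphi_\kappa-Q_2\|=o(1),\qquad\|\varphi_{\kappa'}-\varphi_\kappa\|_{H^{s/2}}\le C\varepsilon|\kappa'-\kappa|. \tag{8}$$

*Step 2: an exact formula for the mass.* Let $W(\kappa)=S(B_\kappa)$, and let $P$ be the momentum of $e^{i\kappa x_1}\varphi_\kappa$. By Lemma 5(iv) and the second identity in (4),
$$W'(\kappa)=\int\partial_1G(\xi+\kappa e)|\hat\varphi_\kappa|^2\,d\xi=2\kappa N-2P .$$
In particular $W'(0)=0$, because $|\hat\varphi_0|=|\hat Q_s|$ is even. Eliminating $P$ from the first identity in (4) gives
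$$(s+\varepsilon\kappa^2)N=sW-(s-1)\kappa W'. \tag{9}$$

*Step 3: the expansion of $W''$.* By (7) and (8),
$$W'(\kappa')-W'(\kappa)=\int_\kappa^{\kappa'}\!\!\int\partial_1^2G(\xi+te)|\hat\varphi_\kappa|^2\,d\xi\,dt+O(\varepsilon^2|\kappa'-\kappa|). \tag{10}$$
Let $\Lambda(y)=|y|^2\log|y|$. Then $\varepsilon^{-1}\partial_1^2G\to-\partial_1^2\Lambda$ locally uniformly on $\mathbb R^d\setminus\{0\}$. We claim that, uniformly in $t,\kappa\in[0,\kappa_0]$,
$$\varepsilon^{-1}\int\partial_1^2G(\xi+te)|\hat\varphi_\kappa|^2\,d\xi\longrightarrow-j(t),\qquad j(t):=\int\partial_1^2\Lambda(\xi+te)|\hat Q_2|^2\,d\xi. \tag{11}$$

The equation $B_\kappa\varphi_\kappa=g(\varphi_\kappa)$ and the Hausdorff–Young inequality give $\|\hat\varphi_\kappa\|_q\le C\|\varphi_\kappa\|_q^{q-1}\le C$. For $0<\eta<1$, split the integral in (11) into three regions.

- On $|\xi+te|\le\eta$, use (7), Hölder's inequality and $d/r\ge1/2$. The contribution is $O(\eta^{d/r-1/4})=O(\eta^{1/4})$.
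- On $|\xi+te|\ge1/\eta$, the $H^{s/2}$ bound gives $O(\eta)$.
- On the remaining annulus, the weights converge uniformly and $\varphi_\kappa\to Q_2$ in $L^2$.

The first two bounds also hold for the integral defining $j$. This proves (11), and shows that $j$ is continuous.

Put $J(\kappa)=\int_0^\kappa j=\int\partial_1\Lambda(\xi+\kappa e)|\hat Q_2|^2\,d\xi$. By (10) and (11), $W'$ is Lipschitz. Using $W'(0)=0$, we obtain
$$W''=-\varepsilon j+o(\varepsilon)\quad\text{a.e.},\qquad W'=-\varepsilon J+\kappa\,o(\varepsilon).$$
Differentiating (9) now gives, almost everywhere,
$$(s+\varepsilon\kappa^2)N'=W'-(s-1)\kappa W''-2\varepsilon\kappa N=-\varepsilon\kappa\big(\Theta(\kappa)+o(1)\big), \tag{12}$$
where $\Theta(\kappa)=2N_2+J(\kappa)/\kappa-j(\kappa)$.

*Step 4: the sign.* The function $\Theta$ extends continuously to $\kappa=0$, with $\Theta(0)=2N_2>0$. For $\kappa>0$ write $y=\xi+\kappa e$. Since
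$$\partial_1\Lambda=y_1(1+2\log|y|),\qquad\partial_1^2\Lambda=1+2\log|y|+2y_1^2/|y|^2,$$
we find
$$\kappa\,\Theta(\kappa)=\int\Big[\xi_1(1+2\log|y|)+2\kappa\Big(1-\frac{y_1^2}{|y|^2}\Big)\Big]|\hat Q_2|^2\,d\xi .$$
The second term is nonnegative. In the first, pair $\xi_1$ with $-\xi_1$. This gives
$$\kappa\,\Theta(\kappa)\ge2\int_{\xi_1>0}\xi_1\log\frac{|\xi+\kappa e|}{|\xi-\kappa e|}\,|\hat Q_2|^2\,d\xi>0 .$$
Thus $\Theta$, which does not depend on $\varepsilon$, has a positive minimum on $[0,\kappa_0]$. By (12), the Lipschitz function $N$ has negative derivative almost everywhere when $\varepsilon$ is small. ∎

## 6. Proofs of Theorems 1 and 2

### From ground states to minimizers

Fix $s$ and $v$. Put $\Sigma(\gamma)=S(a_{v,\gamma})$ and $\Phi_N(\gamma)=\Sigma(\gamma)-\gamma N$. By Lemma 4, $\Sigma$ is positive and continuous on $(\gamma_*,\infty)$. By (6) and Proposition 8,
$$\Sigma(\gamma)=o(\gamma-\gamma_*)\quad(\gamma\downarrow\gamma_*),\qquad\Sigma(\gamma)=\gamma N_s-(\mu+o(1))v^2\gamma^{\varepsilon/s}\quad(\gamma\to\infty). \tag{13}$$
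We claim that
$$I(N)=\inf_{\gamma>\gamma_*}\Phi_N(\gamma)<-\gamma_*N. \tag{14}$$
The strict inequality follows from (13). If $\varphi$ is a ground state of $a_{v,\gamma}$ and $t\varphi$ has mass $N$, with $t>0$, then
$$E_v(t\varphi)+\gamma N=\Big(t^2-\frac2qt^q\Big)r\Sigma(\gamma)\le\Sigma(\gamma). \tag{15}$$
Hence $I(N)\le\inf\Phi_N$.

Conversely, let $u$ have mass $N$ and $E_v(u)<-\gamma_*N$. Define $\gamma=\gamma(u)$ by $(u,a_{v,\gamma}u)=\|u\|_q^q$. Then $\gamma N=\frac1r\|u\|_q^q-E_v(u)>\gamma_*N$. By the definition of $m$, we have $\|u\|_q^q\ge r\Sigma(\gamma)$, with equality exactly when $u$ is a ground state. So
$$E_v(u)=\tfrac1r\|u\|_q^q-\gamma N\ge\Phi_N(\gamma). \tag{16}$$
This proves (14). It also shows that **every minimizer is a ground state of $a_{v,\gamma}$, for some $\gamma$ that minimizes $\Phi_N$.**

For $N\ge N_s$, (13) and (14) give $I(N)=-\infty$. For $N<N_s$, the function $\Phi_N$ tends to $-\gamma_*N$ at $\gamma_*$ and to $+\infty$ at infinity. It therefore attains its infimum, and (15) produces a minimizer.

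### Proof of Theorem 2

By scaling we may fix $v$. By (14), the frequency of any minimizer satisfies $\Sigma(\gamma)/(\gamma-\gamma_*)<N$. This ratio is continuous and positive, and it tends to $N_s$ at infinity. Hence $\gamma\to\gamma_*$ as $N\to0$, uniformly over minimizers.

As $N\uparrow N_s$, (13) and (14) give $I(N)\to-\infty$. Since $I(N)=\Phi_N(\gamma)\ge-\gamma N_s$, we get $\gamma\to\infty$, again uniformly.

So for $N$ near $0$ or near $N_s$, all minimizers lie in the range of Proposition 7 or of Proposition 8 respectively. There the mass is strictly monotone in the frequency, so $N$ determines $\gamma$. Lemma 5(i) then gives (U). Parts (a) and (b) follow from (3), (6) and the same two propositions. ∎

### Proof of Theorem 1

Take $\lambda_0$ from Proposition 7 with $s_*=2$. For $s$ near $2$, that proposition covers $1<\tau\le1+\lambda_0^2$.

Apply Proposition 9 with $\kappa_0=2/\lambda_0$. Since $s/(s-1)>2$, the function $\tau(\kappa)=(1+\kappa^2)/\gamma_*(2\kappa)$ decreases strictly from $+\infty$. Moreover $\tau(\kappa_0)\to1+\lambda_0^2/4$ as $s\to2$. Thus, for $s$ close to $2$, the two ranges overlap and cover $(1,\infty)$.

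Consequently, for every $\tau>1$ the ground state is unique up to symmetries, symmetric and nondegenerate. Its mass is continuous and strictly increasing in $\tau$. The mass tends to $0$ as $\tau\downarrow1$ by (6), and to $N_s$ as $\tau\to\infty$ by (8). Minimizers exist at each $N\in(0,N_s)$ and are ground states, so the theorem follows. ∎

**Corollary 10.** Suppose (U) holds at $N$, and let $u$ be the minimizer. For every $\eta>0$ there is $\eta'>0$ with the following property. Any $H^{s/2}$ solution that conserves the mass and $E_v$, and starts within $\eta'$ of $u$ in $H^{s/2}$, stays within $\eta$ of the orbit of $u$.

*Proof.* We follow [CL]. Let $u_j$ be a minimizing sequence for (2). By (16), $\gamma(u_j)$ is a minimizing sequence for $\Phi_N$. Along a subsequence it converges to a minimum point $\gamma$, and $\|u_j\|_q^q\to r\Sigma(\gamma)$. By Lemma 4, a subsequence of translates of $u_j$ converges in $H^{s/2}$ to a minimizer.

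If the corollary failed, there would be values $\psi_j(t_j)$ at distance at least $\eta$ from the orbit, with mass tending to $N$ and energy tending to $I(N)$. They are bounded in $H^{s/2}$, by the sharp Gagliardo–Nirenberg inequality [FL, FLS]
$$\tfrac2q\|f\|_q^q\le(\|f\|^2/N_s)^{s/d}\,\||D|^{s/2}f\|^2 .$$
After normalizing the mass, they form a minimizing sequence that stays away from the orbit. This is a contradiction. ∎

## 7. Proof of Theorem 3

Fix $s$, let $d=1$, and put $\alpha=1/s$, $c_s=s(s-1)/2$ and $h_*=(s+1)^{1/(2s)}$. Then
$$A_0=1+c_s\xi^2,\qquad R_s=h_*\operatorname{sech}^\alpha(b_0x),\qquad b_0=s/\sqrt{c_s}=\sqrt{2s/(s-1)}.$$
The constant $c>0$ may decrease from line to line.

**Step 1: factoring the symbol.** The function $n(z)=(1+z)^s-1-sz$ is holomorphic for $|z|<1$. Fix $z_0\in(0,\frac12)$ such that $|n(z)-c_sz^2|\le c_s|z|^2/2$ for $|z|\le z_0$.

For small $\lambda$, Rouché's theorem shows that the continuation of $A_\lambda$ has exactly two zeros in $|\xi|\le z_0/\lambda$. They are complex conjugate and lie within $O(\lambda)$ of the simple zeros $\pm i/\sqrt{c_s}$ of $A_0$. Write them as $\nu\pm i\alpha b$. Then $\nu=O(\lambda)$ and $b=b_0+O(\lambda)$.

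Put $p(\xi)=(\xi-\nu)^2+\alpha^2b^2$ and $F=p/A_\lambda$. The maximum principle, applied to $F$ and $1/F$, gives $|F|\asymp1$ on the disc. The Taylor coefficients $F_j$ of $F$ at $0$ are real, and
$$F_0=\alpha^2b^2+\nu^2,\qquad|F_j|\le C(\lambda/z_0)^j. \tag{17}$$
We will solve $p(D)U=F(D)g(U)$ approximately.

**Step 2: a polynomial problem.** Let $t=\tanh bx$, $\phi=e^{i\nu x}\operatorname{sech}^\alpha(bx)$ and $\phi_1=(1-t^2)\phi$. For $h=h(t)$, direct computation gives
$$p(D)(\phi h)=b^2\phi_1\mathcal Jh,\qquad D(\phi_1h)=\phi_1\mathcal Dh,\qquad g(\phi h)=\phi_1|h|^{2s}h, \tag{18}$$
where
$$\mathcal Jt^n=(n+\alpha)(n+\alpha+1)t^n-n(n-1)t^{n-2},$$
$$\mathcal Dt^n=\nu t^n+ib(n+\alpha+2)t^{n+1}-ibnt^{n-1}.$$

Let $\mathcal W$ be the real Banach algebra of series $h=\sum h_nt^n$ with $h_n\in i^n\mathbb R$ and $\|h\|_{\mathcal W}=\sum2^n|h_n|<\infty$. Its elements satisfy $h(-t)=\overline{h(t)}$ for real $t$. Both $\mathcal J$ and $\mathcal D$ preserve the polynomials in $\mathcal W$.

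Near the constant $h_*$, binomial series define a smooth map $\Gamma(h)=h(t)^{s+1}h(-t)^s$ with values in $\mathcal W$. It equals $|h|^{2s}h$ on $[-1,1]$.

Let $M=\lfloor\delta_0/\lambda\rfloor$, where $\delta_0>0$ is a small constant. Let $\pi_M$ be truncation to degree at most $M$, and put
$$\mathcal F=b^{-2}\sum_{j=0}^MF_j\mathcal D^j .$$
On polynomials of degree at most $2M$, the operator $\mathcal D$ has norm at most $CM$. Also $\|\mathcal D1\|_{\mathcal W}\le C$. For small $\delta_0$, (17) therefore gives
$$\|(\mathcal F-\alpha^2)\pi_M\|_{\mathcal W\to\mathcal W}\le C(\delta_0+\lambda),\qquad\|(\mathcal F-\alpha^2)1\|_{\mathcal W}\le C\lambda. \tag{19}$$
We seek a polynomial $h=h_*+\tilde h\in\pi_M\mathcal W$ with
$$\mathcal Jh=\pi_M\mathcal F\pi_M\Gamma(h). \tag{20}$$

Note that $\mathcal Jh_*=\alpha^2\Gamma(h_*)$. The linearization $\mathcal L=\mathcal J-\alpha^2\Gamma'(h_*)$ acts by $\mathcal Lt^n=\ell_nt^n-n(n-1)t^{n-2}$, where
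$$\ell_n=(n-1)(n+2\alpha+2)\quad(n\text{ even}),\qquad \ell_n=n(n+2\alpha+1)\quad(n\text{ odd}).$$
Since $|\ell_n|\ge\max(1,n(n-1))$, we can write $\mathcal L=(1-\mathcal K)\operatorname{diag}(\ell_n)$ with $\|\mathcal K\|\le1/4$. So $\|\mathcal L^{-1}\|\le4/3$ on $\pi_M\mathcal W$, for every $M$.

Equation (20) reads
$$\mathcal L\tilde h=\alpha^2\pi_M\big[\Gamma(h)-\Gamma(h_*)-\Gamma'(h_*)\tilde h\big]+\pi_M(\mathcal F-\alpha^2)\pi_M\Gamma(h).$$
By (19), the right side is $O(\lambda)$ at $\tilde h=0$. On a ball of radius $O(\lambda)$ its Lipschitz constant is $O(\delta_0+\lambda)$. Fix $\delta_0$ small. For small $\lambda$, the contraction principle gives a solution with $\|\tilde h\|_{\mathcal W}\le C\lambda$.

**Step 3: the residual is exponentially small.** Put $U=\phi h$ and $V=\phi_1\pi_M\Gamma(h)$. Let $F^{[M]}$ be the Taylor polynomial of $F$ of degree $M$. On $[-1,1]$ we have $|(1-\pi_M)f|\le2^{-M}\|f\|_{\mathcal W}$. Hence (18)–(20) give
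$$|p(D)U-F^{[M]}(D)V|+|g(U)-V|\le C2^{-M}|\phi_1|. \tag{21}$$

In the strip $|\operatorname{Im}bx|\le\pi/4$ we have $|t|\le1$. The functions $U$, $V$ and $g(U)=\phi_1\Gamma(h)$ extend holomorphically to this strip, with uniform exponential decay. So every derivative of their Fourier transforms is $O(e^{-c|\xi|})$, uniformly in $\lambda$.

For $|\xi|\le z_0/(2\lambda)$ we have $|F-F^{[M]}|\le C2^{-M}$ by (17), and
$$A_\lambda\hat U-\hat V=F^{-1}\big[(p\hat U-F^{[M]}\hat V)+(F^{[M]}-F)\hat V\big].$$
For larger $|\xi|$ we use the exponential decay and $A_\lambda\le\langle\xi\rangle^2$. Together with (21), this gives
$$\|A_\lambda U-g(U)\|\le Ce^{-c/\lambda}. \tag{22}$$

As $\lambda\to0$ we have $U\to R_s$ in $H^1$, and hence $A_\lambda^{1/2}U\to f_0$ by Lemma 6. Moreover $\hat U$ is real, whereas elements of $Z$ have purely imaginary Fourier transforms. So $\Pi A_\lambda^{1/2}U=0$. Lemma 5(ii) and the embedding $H^{s/2}(\mathbb R)\subset L^\infty$ yield
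$$\|u_\lambda-U\|_\infty\le Ce^{-c/\lambda}. \tag{23}$$

**Step 4: the weight.** Put $\varpi(x)=\langle x\rangle^{-1-s}$. We first show that the convolution kernel $K$ of $A_\lambda^{-1}$ satisfies
$$|K|\le C\lambda^{-7}\varpi. \tag{24}$$
Let $a(y)=|y|^s-sy+s-1+\lambda^2$, so that $a\ge c\lambda^2\langle y\rangle^s$. Let $K_1$ be the kernel of $1/a$. Then $|K(x)|=\lambda|K_1(x/\lambda)|$ and $|K_1|\le C\lambda^{-2}$. Furthermore $1/a\in W^{2,1}$, and for $y\ne0$,
$$|(1/a)''|\le C\lambda^{-8}|y|^{s-2},\qquad|(1/a)'''|\le C\lambda^{-8}|y|^{s-3}.$$
In the formula $2\pi x^2K_1(x)=-\int e^{ixy}(1/a)''\,dy$, split at $|y|=1/|x|$ and integrate by parts once in the outer part. This gives $x^2|K_1(x)|\le C\lambda^{-8}|x|^{1-s}$, which proves (24).

Let $\chi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$. Put
$$U_1=\chi(\lambda D)U,\qquad \mathcal R=A_\lambda U_1-g(U).$$
By the Fourier bounds of Step 3, $U-U_1$ is $O(e^{-c/\lambda})$ in every Schwartz seminorm. So $\|\mathcal R\|\le Ce^{-c/\lambda}$ by (22).

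The cutoff removes the singularity of $A_\lambda$ at $\xi=-1/\lambda$, and each derivative of $\chi(\lambda\xi)A_\lambda(\xi)$ is uniformly $O(\langle\xi\rangle^2)$. Hence $\mathcal R$ is bounded in the Schwartz class, uniformly in $\lambda$. From $\|\mathcal R\|_\infty^2\le\|\mathcal R\|\,\|\mathcal R'\|$ and $|\mathcal R|\le C\varpi^2$, we conclude that $|\mathcal R|\le Ce^{-c/\lambda}\varpi$.

The bounded function $Y=u_\lambda-U_1$ satisfies $Y=K*(g(u_\lambda)-g(U)-\mathcal R)$. By (23),
$$|g(u_\lambda)-g(U)|\le C\big(|U|^{2s}+|u_\lambda-U|^{2s}\big)|u_\lambda-U|\le Ce^{-c/\lambda}(\varpi+|Y|).$$
Using (24) and $\varpi*\varpi\le C\varpi$, we obtain
$$|Y|\le\eta\,\varpi+\eta\,\varpi*|Y|,\qquad\eta=Ce^{-c/\lambda}.$$
Since $Y$ is bounded, iteration gives $|Y|\le\sum_{j\ge1}(C\eta)^j\varpi\le Ce^{-c/\lambda}\varpi$ for small $\lambda$. Adding the bound on $U-U_1$ proves Theorem 3. ∎
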